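\documentclass[journal,comsoc]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CQ}{C^{\mathrm{Q}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Quantum Private Information Retrieval from Coded Servers Beyond the Superdense Coding Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement among the servers is known to improve the rate of private information retrieval (PIR) through superdense coding, and the rate of a stabilizer quantum PIR (QPIR) scheme is at most twice the classical capacity. In this paper, it is shown that general QPIR schemes obey no such bound. For every collusion parameter $t$ and every $\epsilon>0$, a linear storage code is constructed whose classical PIR capacity is at most $\epsilon$ when there are many files, even without collusion, and whose QPIR capacity with $t$ colluding servers is at least $1-\epsilon$. The scheme has classical answers and consumes at most $\epsilon$ entangled qubits per retrieved bit. Furthermore, for long linear $[n,k]$ codes without collusion, the largest ratio between the quantum and classical asymptotic capacities is determined to be $\sqrt{n-k}+O(1)$. It exceeds two already for $n-k=2$. The scheme combines star-product queries with phase estimation on GHZ states. The classical converse covers nonlinear schemes with vanishing error and is derived from entropy inequalities for sums of dilates.
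\end{abstract}

\section{Introduction}

Private information retrieval (PIR) \cite{chor} allows a user to download one of $m$ files from $n$ servers while hiding which file is wanted. Its efficiency is measured by the rate, the number of file bits obtained per downloaded bit. The best rate is known for replicated storage \cite{sunjafar} and for maximum distance separable (MDS) coded storage \cite{banawan}. Schemes have been designed for colluding servers \cite{fghk} and for arbitrary linear storage codes \cite{kumar,lin}, which include the locally repairable codes used in practice.

In quantum PIR (QPIR), the servers share an entangled state and may answer with quantum systems. Song and Hayashi \cite{sh1,sh2} found the capacity for replicated storage, and coded storage was introduced in \cite{allaix20}. Allaix, Song, Holzbaur, Pllaha, Hayashi and Hollanti \cite{source} proved that the asymptotic QPIR capacity of $[n,k]$ MDS-coded storage without collusion is $\min\{1,2(n-k)/n\}$, where the classical value is $(n-k)/n$. They also showed that a stabilizer or, more generally, a dimension-squared QPIR scheme has at most twice the rate of the classical scheme that induces it. Among their open problems are the construction of non-stabilizer schemes and the dependence of the capacity on the amount of entanglement.

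The stabilizer construction has since been abstracted as the $N$-sum box \cite{nsum} and applied to secure storage with faulty servers \cite{lujafar}, distributed summation \cite{yaojafar} and graph-based storage \cite{forests}. In these works the gain comes from superdense coding \cite{bw}, which saves at most a factor of two. To our knowledge, no QPIR scheme in this model has been shown to exceed twice the classical capacity. This raises a basic question: is doubling all that entanglement can do for the PIR capacity?

\subsection{Contributions}

We answer the question in the negative, for scalar linear storage codes applied separately to every file. The results are compared with earlier ones in Table~\ref{tab}.

\begin{table}[t]
\centering
\caption{Largest ratio of the quantum rate to the classical capacity, for many files and no collusion.}
\label{tab}
\begin{tabular}{|l|l|c|c|}
\hline
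Storage & Quantum schemes & Ratio & Ref.\\
\hline
Replicated & all & $2$ & \cite{sh1}\\
Linear MDS & all & $2$ & \cite{source}\\
Linear & dimension-squared & $2$ & \cite{source}\\
\hline
Linear & all & $\infty$ & Thm.~\ref{thm:sep}\\
Long, $n-k=d$ & all & $\sqrt d+O(1)$ & Thm.~\ref{thm:gain}\\
\hline
\end{tabular}
\end{table}

First, we show that entanglement can raise the capacity of a storage code from almost $0$ to almost $1$. Since no rate exceeds $1$, this is the widest possible gap. Our scheme is therefore better than every stabilizer and dimension-squared scheme by an arbitrarily large factor, which settles the problem of non-stabilizer schemes in a strong form. It also shows that an arbitrarily small amount of entanglement per retrieved bit can account for nearly all of the capacity.

Second, we find the law that replaces the factor two. For long codes with $d$ parity checks, the largest gain lies between $\sqrt d+1/2$ and $\sqrt{d+1}+1$.

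The scheme rests on the following effect. In our codes, interference from the undesired files can be cancelled using a few sums, each taken over a large group of servers. A small number of leading digits of each sum suffices. If the servers round their symbols independently, the rounding errors accumulate and destroy these digits. If they share a GHZ state, they can round in a correlated way, with a total error that does not grow with the size of the group.

This use of GHZ states is due to Grover \cite{grover} and to Buhrman, van Dam, H{\o}yer and Tapp \cite{bdht}. The latter obtained a logarithmic separation in communication complexity for a single instance of a promise problem without error. Recovering a symbol of a prime field from leading digits of other symbols is the idea behind the nonlinear repair schemes of Con and Tamo \cite{contamo}. Unbounded capacity gains from entanglement are also known in a different problem, namely multiple access channels with causal state information \cite{yaojafar26}.

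The main difficulty for PIR is the classical converse. The storage is linear, files are arbitrarily long, errors are allowed, and the servers may apply any functions, so we must exclude every amortized substitute for rounding. We show that, conditioned on the answers, the sum over a suitable number of servers behaves like an approximate subgroup. It is then almost unchanged by dilation, and a Vandermonde argument applies as if the scheme were linear. The principle that many summands force linear behavior appears in the study of sketching \cite{hly}. Our tools come from the entropy sumset calculus \cite{kv,tao}.

\subsection{Organization}

Sections~\ref{sec:pre} and~\ref{sec:def} contain the preliminaries and the definitions. The main theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:ach} constructs the codes and the schemes. Section~\ref{sec:conv} proves the converse bounds and completes the proofs. Open problems are listed in Section~\ref{sec:concl}.

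\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $Y_S=(Y_i)_{i\in S}$. Logarithms are binary, $h_2$ is the binary entropy function, and $0^0=1$. The distance from a real number $x$ to the nearest integer is $\|x\|$. For $z\in\F_p$ with $p$ prime, $z/p$ is regarded as a real number modulo $1$.

\subsection{Linear codes and distributed data storage}

Let $\cC$ be a linear $[n,k]$ code over a finite field $\F$. Denote by $h_1,\dots,h_n$ the columns of a parity-check matrix, and by $\rk S$ the rank of $(h_i)_{i\in S}$. A \emph{basis of $S$} is a subset of $S$ whose columns form a basis of the span of $(h_i)_{i\in S}$.

Each of the $m$ files consists of $L$ codewords, called stripes. All $mL$ codewords are independent and uniform. Server $i$ stores their $i$-th coordinates, which we write as $Y_i=(Y_i^1,\dots,Y_i^m)\in\F^{mL}$ with $Y_i^j\in\F^L$. If $B$ is a basis of $[n]$, then the $Y_i$ with $i\notin B$ are independent and uniform, and they determine $Y_B$.

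\subsection{Entropy inequalities}

For quantum systems we use data processing, the chain rule, and the bound $I(\cA;\mathcal B\,|\,\mathcal D)\le2\log\dim\cA$.

For random variables $X,Y$ in a finite abelian group, the Ruzsa distance is
\[
\dist(X,Y)=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X',Y'$ are independent copies of $X,Y$. It is nonnegative and symmetric, and it satisfies the triangle inequality \cite{tao}. It is unchanged when one automorphism is applied to both arguments. For independent $X,Y,Z$, the Kaimanovich--Vershik inequality \cite{kv} states that
\begin{equation}\label{eq:kv}
H(X+Y+Z)-H(X+Y)\le H(X+Z)-H(X).
\end{equation}

Bounds of the following type are known \cite{wsv,ggmt}. We prove the form that we need.

\begin{lemm}\label{lem:dil}
Let $U,V$ be random variables in a finite vector space over $\F_p$. Let $\beta,T,\nu,g$ be integers with $1\le\beta\le T<p$, $T\ge2$ and $0\le\nu<g$. Then
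\[
\dist(U,-\beta^\nu V)\le12g\log T\cdot\dist(U,-V).
\]
\end{lemm}

\begin{proof}
Put $D(\lambda)=\dist(V,\lambda V)$ for $\lambda\ne0$ in $\F_p$. The triangle inequality gives $D(\lambda\lambda')\le D(\lambda)+D(\lambda')$ and $D(1)\le2\dist(U,-V)$.

Let $V,V',V''$ be independent copies. Each of the pairs $(V-\lambda V'-V'',\,V''-V')$ and $(V,V')$ determines $V-(\lambda+1)V'$, and together they determine $(V,V',V'')$. Submodularity, followed by \eqref{eq:kv}, yields
\begin{align*}
H(V-(\lambda+1)V')&\le H(V-\lambda V'-V'')+D(1)\\
&\le H(V-\lambda V')+2D(1).
\end{align*}
Thus $D(\lambda+1)\le D(\lambda)+2D(1)$ whenever both sides are defined. In particular, $D(2)\le3D(1)$. Building $\beta$ from its binary digits, we get $D(\beta)\le(1+5\log T)D(1)$. For $\nu\ge1$ it follows that
\begin{align*}
\dist(U,-\beta^\nu V)&\le\dist(U,-V)+\nu D(\beta)\\
&\le\bigl(1+2\nu(1+5\log T)\bigr)\dist(U,-V),
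\end{align*}
and the last factor is at most $12g\log T$. The case $\nu=0$ is trivial.
\end{proof}

\section{Notions of PIR}\label{sec:def}

To retrieve file $\theta\in[m]$, the user draws queries $Q=(Q_1,\dots,Q_n)$ independently of the files and sends $Q_i$ to server $i$. Each server answers once. A scheme is \emph{$t$-private} if the distribution of $Q_S$ does not depend on $\theta$ whenever $|S|\le t$. Its error probability $P_e$ is the maximum over $\theta$ of the probability that the user's output differs from file $\theta$. We always assume $P_e\le1/2$.

\subsection{Classical PIR}

The answer $A_i$ is an arbitrary function of $Q_i$, $Y_i$ and a random variable $\Gamma$ that is shared by the servers and independent of the files and queries. The user decodes from $\theta$, $Q$ and the answers. The normalized download from server $i$ is
\[
a_i=\frac{H(A_i\,|\,Q_i,\Gamma)}{L\log|\F|}.
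\]
By privacy, it does not depend on $\theta$. Since we charge only the entropy, our converse bounds apply to both fixed-length and variable-length answers.

\subsection{Quantum PIR}

The servers share a state on $\cH_1\otimes\dots\otimes\cH_n$ that is independent of the files and queries. The user holds no part of it. Server $i$ applies a quantum channel from $\cH_i$ to $\cA_i$ that depends on $(Q_i,Y_i)$, and sends $\cA_i$. The user performs a measurement that depends on $(\theta,Q)$. The normalized download is
\[
a_i=\frac{\log\dim\cA_i}{L\log|\F|}.
\]
This is the model of \cite{source}, except that the code need not be MDS and the answers may have different sizes. The answers are \emph{classical} if each server measures its system and sends only a classical message.

\begin{defi}
The rate of a scheme is $k/\sum_ia_i$. The capacities $C_{m,t}(\cC)$ and $\CQ_{m,t}(\cC)$ are the suprema of the limiting rates of sequences of $t$-private classical and quantum schemes, respectively, with $m$ files and $P_e\to0$. The number of stripes is unrestricted. The asymptotic capacities without collusion are
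\[
C(\cC)=\limsup_{m\to\infty}C_{m,1}(\cC),\quad
\CQ(\cC)=\limsup_{m\to\infty}\CQ_{m,1}(\cC).
\]
\end{defi}

The Holevo bound gives $\CQ_{m,t}(\cC)\le1$.

\section{Main results}\label{sec:main}

The first result separates the two capacities.

\begin{theo}[Unbounded gain]\label{thm:sep}
For every integer $t\ge1$ and every $\epsilon\in(0,1)$, there is a linear $[n,k]$ code $\cC$ over a prime field with the following properties.
\begin{enumerate}
\item For every $m$, we have $\CQ_{m,t}(\cC)\ge1-\epsilon$. This rate is achieved with classical answers, and the shared state is a product of GHZ states with at most $\epsilon$ qubits in total per retrieved bit.
\item For every $m\ge n$, we have $C_{m,1}(\cC)\le\epsilon$.
\end{enumerate}
\end{theo}

A QPIR scheme is \emph{dimension-squared, induced from a classical scheme}, if it uses the queries of that scheme and the operation of server $i$ is determined by its classical answer, which takes at most $(\dim\cA_i)^2$ values \cite{source}. This class contains the stabilizer schemes of \cite{source}. The rate of such a scheme is at most twice that of the classical scheme, because $H(A_i)\le2\log\dim\cA_i$. This is the argument of \cite[Theorem~IV.1]{source}, and it applies to every storage code.

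\begin{coro}
For the code of Theorem~\ref{thm:sep} and $m\ge n$, stabilizer and dimension-squared schemes induced from classical schemes with vanishing error achieve rate at most $2\epsilon$. General QPIR schemes achieve rate at least $1-\epsilon$.
\end{coro}

The second result describes how large the gain can be for a given number of parity checks. Define
\[
G(d)=\limsup_{n\to\infty}\ \sup_{\cC}\ \frac{\CQ(\cC)}{C(\cC)},
\]
where $\cC$ ranges over the linear $[n,n-d]$ codes of minimum distance at least $2$, over all finite fields. Codes of minimum distance $1$ are excluded because both of their asymptotic capacities vanish, by Lemma~\ref{lem:cut} below.

\begin{theo}[Largest gain]\label{thm:gain}
For every $d\ge2$,
\[
\sqrt d+\frac12<\frac{2d}{2\sqrt d-1}\le G(d)\le\sqrt{d+1}+1 .
\]
\end{theo}

For example, $G(2)>2.18$. Hence two parity checks are enough to exceed the superdense coding gain. The codes in both theorems are not MDS. Without collusion this is unavoidable, since the gain for linear MDS codes is at most two \cite{banawan,source}.

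\section{Achievability}\label{sec:ach}

\subsection{The storage code}\label{sec:code}

Fix integers $t\ge1$, $g\ge d\ge2$, $\rho\ge1$, $M\ge t$ and $T>g$. Put
\[
\ell=\lceil\log T\rceil^2,\quad r=t(d-1)2^\ell,\quad n=M+\rho gr,
\]
and let $p$ be the least prime greater than $n$. Then $T<p\le2n$.

The code has a \emph{core} group $\cG_0$ of $M$ positions and \emph{helper} groups $\cG_1,\dots,\cG_g$ of $r$ positions each. Assign distinct elements $\alpha_i\in\F_p$ to the positions, and let
\begin{gather*}
v_i=(1,\alpha_i,\dots,\alpha_i^{t-1})^\top,\\
\beta_0=0,\qquad\beta_\tau=T-\tau\quad(\tau\in[g]).
\end{gather*}
Any $t$ of the vectors $v_i$ are linearly independent. The codewords are the vectors $(y_i)$ over $\F_p$ that satisfy
\begin{equation}\label{eq:code}
\sum_{\tau=0}^g\beta_\tau^e\sum_{i\in\cG_\tau}y_iv_i=0,\qquad0\le e<d.
\end{equation}
Each core position is stored on one server, and each helper position is repeated on $\rho$ servers. The checks \eqref{eq:code} have rank $dt$, already on the helper positions. Hence we obtain a linear $[n,k]$ code with $k=M+gr-dt$. For $t=\rho=1$, it has redundancy $d$ and no zero parity-check column.

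When we discuss this code, $Y_i$ denotes the data at position $i$. The terms $o(1)$ refer to $T\to\infty$ with $t,d,g,\rho$ fixed and $M=O(r)$, so that $\log p=\Theta(\log^2T)$. For each fixed code, we first let $L\to\infty$.

\subsection{Two quantum primitives}

The first primitive is the distributed phase estimation underlying \cite{grover,bdht}. Its accuracy does not depend on the number of parties.

\begin{lemm}\label{lem:ghz}
Let $r$ parties hold real numbers $\phi_1,\dots,\phi_r$ and share the state $N^{-1/2}\sum_{u=0}^{N-1}|u\rangle^{\otimes r}$. By local measurements they can obtain $\kappa_1,\dots,\kappa_r\in\Z_N$ such that, for every $W\ge1$,
\[
\Pr\Bigl[\Bigl\|\sum_i\phi_i-\frac1N\sum_i\kappa_i\Bigr\|>\frac WN\Bigr]\le\frac1W .
\]
\end{lemm}

\begin{proof}
Party $i$ applies $|u\rangle\mapsto e^{2\pi\mathrm iu\phi_i}|u\rangle$ and measures in the basis $N^{-1/2}\sum_ue^{2\pi\mathrm iu\kappa_i/N}|u\rangle$, $\kappa_i\in\Z_N$. Put $x=\sum_i\phi_i-\kappa/N$. The probability that $\sum_i\kappa_i=\kappa$ in $\Z_N$ is
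\[
\frac1{N^2}\Bigl|\sum_{u=0}^{N-1}e^{2\pi\mathrm iux}\Bigr|^2\le\frac1{4N^2\|x\|^2}.
\]
The possible values of $x$ are spaced $1/N$ apart. So those with $\|x\|>W/N$ have total probability at most $\frac12\sum_{j\ge0}(W+j)^{-2}\le1/W$.
\end{proof}

The second primitive is the two-sum protocol of \cite{sh1}. It is needed only for the constant in Theorem~\ref{thm:gain} and for Remark~\ref{rem:size}.

\begin{lemm}\label{lem:two}
Let two parties hold $(x,z),(x',z')\in\Z_N^2$ and share an $N$-dimensional maximally entangled pair. They can convey $(x+x',z+z')$ without error by sending one $N$-dimensional system each.
\end{lemm}

\begin{proof}
Let $\mathsf X,\mathsf Z$ be the shift and phase operators, and let $|\Phi\rangle=N^{-1/2}\sum_u|u\rangle|u\rangle$. The parties apply $\mathsf X^x\mathsf Z^z$ and $\mathsf X^{-x'}\mathsf Z^{z'}$. Up to a phase, the result is $(\mathsf X^{x+x'}\mathsf Z^{z+z'}\otimes I)|\Phi\rangle$. A Bell measurement identifies this state.
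\end{proof}

\subsection{Description of the scheme}

The scheme consists of rounds, all run in parallel. The number and the types of the rounds do not depend on $\theta$. One fixed server takes part for each position.

\textbf{Query.} In every round the user draws a fresh uniform matrix $Z\in\F_p^{t\times mL}$ and sends $Z^\top v_i+E_i$ to position $i$. The \emph{offset} $E_i\in\F_p^{mL}$ is supported on the coordinates of file $\theta$. These are star-product queries \cite{fghk}. Any $t$ of them are independent and uniform, whatever the offsets are, so the scheme is $t$-private.

\textbf{Local computation.} Position $i$ computes the inner product $z_i=\langle Z^\top v_i+E_i,Y_i\rangle$. Let $\zeta_\tau=\sum_{i\in\cG_\tau}z_i$. By \eqref{eq:code}, the terms that contain $Z$ cancel in the following sums:
\begin{equation}\label{eq:round}
\sum_{\tau=0}^g\beta_\tau^e\zeta_\tau=\sum_{\tau=0}^g\beta_\tau^e\sum_{i\in\cG_\tau}\langle E_i,Y_i\rangle,\qquad0\le e<d.
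\end{equation}

\textbf{Exact round.} Every position reports $z_i$. Suppose that at most $d$ offsets are nonzero and that they belong to distinct groups. Then \eqref{eq:round} is a Vandermonde system, and the user obtains all the values $\langle E_i,Y_i\rangle$.

\textbf{Estimation round.} Only one offset is nonzero. It belongs to a core position and selects one symbol $w$ of file $\theta$. Put
\[
J=\Bigl\lceil\frac{\log p}{d\log T}\Bigr\rceil,\quad W=gJ\ell,\quad N=4Tg^dW.
\]
The core positions report $z_i$. For each $0\le j<J$, each helper group runs the protocol of Lemma~\ref{lem:ghz} on a fresh GHZ state with $\phi_i=T^{dj}z_i/p$, and reports the outcomes.

In both types of round, the decoder will use only the sum of the reports over each group, in $\Z_p$ or in $\Z_N$.

\subsection{Properties of the scheme}

\begin{lemm}\label{lem:est}
For all files and queries, an estimation round recovers $w$ with probability at least $1-1/\ell$. Each helper position sends at most $(1/d+o(1))\log p$ bits and uses at most as many entangled qubits.
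\end{lemm}

\begin{proof}
Let $s=\sum_{\tau=1}^g\zeta_\tau$. By \eqref{eq:round}, we have $w=\zeta_0+s$ and $\sum_{\tau=1}^g\beta_\tau^e\zeta_\tau=0$ for $1\le e<d$. The user knows $\zeta_0$, so it remains to find $s$. Expanding $\tau^e=(T-\beta_\tau)^e$ gives
\begin{equation}\label{eq:digits}
\sum_{\tau=1}^g\tau^e\zeta_\tau=T^es,\qquad0\le e<d.
\end{equation}
The coefficients on the left are small, while those on the right are large.

With probability at least $1-gJ/W=1-1/\ell$, the user knows all $gJ$ numbers $T^{dj}\zeta_\tau/p$ modulo $1$ to within $W/N$. Since $\sum_\tau\tau^e\le g^d$, equation \eqref{eq:digits} then gives $T^us/p$ modulo $1$ to within $g^dW/N=1/(4T)$, for every $0\le u<dJ$.

Suppose that $s'\ne s$ is also consistent with these estimates. Then $T^u(s-s')/p$ has a real representative $x_u$ with $|x_u|\le1/(2T)$. The integer $Tx_u-x_{u+1}$ has absolute value less than $1$, so $x_{u+1}=Tx_u$. As $|x_0|\ge1/p$ and $T^{dJ}\ge p$, we obtain $|x_{dJ-1}|\ge1/T$. This is a contradiction, so $s$ is determined.

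Each helper position sends $J\log N$ bits and holds $J$ systems of dimension $N$. Finally, $J=(1+o(1))\log p/(d\log T)$ and $\log N=\log T+O(\log\log T)$.
\end{proof}

\begin{lemm}\label{lem:core}
For any core position $i$, the vector $Y_i^\theta$ can be retrieved $t$-privately with error probability tending to $0$ as $L\to\infty$. The normalized download is at most $1+o(1)$ from each core position and at most $1/d+o(1)$ from each helper position. Each helper position uses at most $(1/d+o(1))L\log p$ entangled qubits.
\end{lemm}

\begin{proof}
Run one estimation round for each of the $L$ symbols. Given the files and queries, these rounds fail independently. By Hoeffding's inequality, at most $2L/\ell$ of them fail, except with probability $e^{-2L/\ell^2}$.

By the Gilbert--Varshamov bound, there is a linear code over $\F_p$ of length $L$, minimum distance greater than $4L/\ell$, and redundancy at most $(4/\ell+1/\log p)L+1$. Retrieve the syndrome of $Y_i^\theta$ with respect to this code, using one exact round per parity check, with that check as the offset $E_i$. The syndrome allows the user to correct the errors. The exact rounds add $o(1)$ to each normalized download.
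\end{proof}

We now choose the parameters for the two theorems.

\begin{prop}\label{prop:a1}
Let $\rho>t$ and let $M$ be fixed. For every $m$, the rate
\[
\Bigl(\frac Md+\frac\rho{\rho-t}\Bigr)^{-1}-o(1)
\]
is achievable $t$-privately with classical answers and at most $M/d+o(1)$ entangled qubits per retrieved bit.
\end{prop}

\begin{proof}
Retrieve the $M$ core positions by Lemma~\ref{lem:core}. The total normalized download for this is at most $gr(M/d+o(1))$. Each helper position is replicated on $\rho$ servers, so it can be retrieved by the classical $t$-private scheme of rate $1-t/\rho$ for replicated storage \cite{fghk}. We use independent randomness in all these subschemes, which preserves $t$-privacy. The helper positions cost $gr\rho/(\rho-t)$ in total, and $k=(1+o(1))gr$.
\end{proof}

\begin{prop}\label{prop:a2}
Let $t=\rho=1$ and let $M\ge gr/(d-1)$ be even. For every $m$, there are $1$-private QPIR schemes with $P_e\to0$ and
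\[
\sum_ia_i\le\frac{1+o(1)}2\Bigl(M^2+\frac{(n-M)n}d\Bigr).
\]
\end{prop}

\begin{proof}
List the helper positions by cycling through the $g$ groups. Cut the list into $K=gr/(d-1)$ blocks of length $d-1$. The positions in a block lie in distinct groups. Add a different core position to each block, and retrieve each enlarged block with $L$ exact rounds. Retrieve the other $M-K$ core positions by Lemma~\ref{lem:core}.

Each core server has normalized download at most $(1+o(1))M$. For a helper server, the corresponding bound is
\[
K+(M-K)\Bigl(\frac1d+o(1)\Bigr)=\frac{n}{d}+o(n).
\]
All groups have even size, and only group sums are needed. So we can pair up the servers within each group, pair up rounds of the same type, and transmit the reports by Lemma~\ref{lem:two}. This halves every download.
\end{proof}

Finally, the upper bound on the gain requires a classical scheme for an arbitrary code. We use syndrome decoding as in \cite{tajeddine,kumar}.

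\begin{prop}\label{prop:cl}
Let $\cC$ be a linear $[n,k]$ code with all $h_i\ne0$, and let $\mu=\max_{S\ne\emptyset}|S|/\rk S$. Then $C(\cC)\ge k/(n\mu)$.
\end{prop}

\begin{proof}
Edmonds' theorem \cite{edmonds} states that a family of nonzero vectors can be partitioned into $K$ independent sets if every subfamily has size at most $K$ times its rank. Assign the vector $h_i$ to each pair $(i,l)\in[n]\times[L]$. The pairs can then be partitioned into $\lceil\mu L\rceil$ independent sets.

For each such set, send a common uniform vector in $\F^{mL}$ to all servers. If the set contains $(i,l)$, add to the query of server $i$ the unit vector of stripe $l$ of file $\theta$. Each query is uniform. Each server returns the inner product of its query with its data. The syndrome of the $n$ answers is the combination of the selected independent columns whose coefficients are the desired symbols. The total download is $n\lceil\mu L\rceil$ symbols.
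\end{proof}

\section{Converse}\label{sec:converse-all}\label{sec:conv}

\subsection{A converse for classical schemes}

In this subsection, $\cC$ is the code of Section~\ref{sec:code}. Put
\[
\gamma=\frac1{g-d+1}+\frac{12g\log T}\ell=\frac{1+o(1)}{g-d+1}.
\]
Let $\V=\F_p^{t\times mL}$ and $\Lambda=\log|\V|$. For a set $P$ of positions, define
\[
U(P)=\sum_{i\in P}v_iY_i^\top\in\V,\qquad\sigma=U(\cG_0).
\]
The helper positions contain a basis of the columns of \eqref{eq:code}, so the core data are independent and uniform. Given the core data, the helper data are uniform on a coset that depends only on $\sigma$. The key lemma says that the helpers can reveal about $\sigma$ only roughly $t$ times the entropy of one average answer.

\begin{lemm}\label{lem:key}
For each helper position $i$, let $A_i$ be an arbitrary function of $Y_i$, and let $A_{\mathrm h}$ be the list of all these answers. Then
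\[
I(A_{\mathrm h};\sigma)\le\frac{t\gamma}r\sum_{\tau=1}^g\sum_{i\in\cG_\tau}H(A_i).
\]
\end{lemm}

\begin{proof}
Let $c_\tau=\frac1r\sum_{i\in\cG_\tau}H(A_i)$ and $c=\sum_{\tau=1}^gc_\tau$. We must show that $I(A_{\mathrm h};\sigma)\le t\gamma c$. In Steps 1--3 we take the helper data $Y_i$ to be \emph{independent} and uniform. This does not change $H(A_i)$. We return to the code distribution in Step 4.

\emph{Step 1: A scale at which sums grow slowly.}
For $P\subseteq\cG_\tau$, let $\Delta(P)=\Lambda-H(U(P)\,|\,A_P)$. This quantity is nonnegative. It does not increase when $P$ grows, because adding an independent variable does not decrease entropy. If $|P|=t$, then $U(P)$ is uniform, and so
\[
\Delta(P)=I(U(P);A_P)\le\sum_{i\in P}H(A_i).
\]
Let $\Delta_{\tau,j}$ be the average of $\Delta(P)$ over the $j$-element subsets of $\cG_\tau$. Then $\Delta_{\tau,j}$ is nonincreasing in $j$, and $\Delta_{\tau,t}\le tc_\tau$. Since $r\ge t2^\ell$, the pigeonhole principle gives $j_\tau\in\{t,2t,4t,\dots,2^{\ell-1}t\}$ with
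\begin{equation}\label{eq:scale}
\Delta_{\tau,j_\tau}-\Delta_{\tau,2j_\tau}\le tc_\tau/\ell.
\end{equation}

In each group, choose a uniformly random pair of disjoint subsets $P_\tau,P'_\tau$ of size $j_\tau$. Put $U_\tau=U(P_\tau)$ and $V_\tau=U(P'_\tau)$. Let $\Omega$ consist of all the chosen subsets and the answers at their positions. Given $\Omega$, the $2g$ variables $U_\tau,V_\tau$ are independent. Moreover,
\[
H(U_\tau|\Omega)=H(V_\tau|\Omega)=\Lambda-\Delta_{\tau,j_\tau}.
\]
The set $P_\tau\cup P'_\tau$ is a uniform subset of size $2j_\tau$. Hence the average over $\Omega$ of $\dist(U_\tau,-V_\tau)$, computed for the conditional distributions, equals the left side of \eqref{eq:scale}. Apply Lemma~\ref{lem:dil} for each value of $\Omega$ and take the average. For every $0\le\nu<g$, this gives
\begin{equation}\label{eq:absorb}
H(U_\tau+\beta_\tau^\nu V_\tau|\Omega)-H(U_\tau|\Omega)\le\frac{12g\log T}\ell\,tc_\tau.
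\end{equation}

\emph{Step 2: A dilation that hides one moment.}
For $0\le e<g$, define
\[
X_e=\sum_{\tau=1}^g\beta_\tau^eU_\tau,\qquad X'_e=\sum_{\tau=1}^g\beta_\tau^eV_\tau.
\]
The Vandermonde map $(V_1,\dots,V_g)\mapsto(X'_0,\dots,X'_{g-1})$ is a bijection. By the chain rule,
\[
\sum_{e=0}^{g-1}\bigl(\Lambda-H(X'_e|X'_{e+1},\dots,X'_{g-1},\Omega)\bigr)
=\sum_{\tau=1}^g\Delta_{\tau,j_\tau}\le tc.
\]
Every term on the left is nonnegative. So one of the first $g-d+1$ terms, say the one with $e=\nu$, is at most $tc/(g-d+1)$. Removing conditions does not decrease entropy, and therefore
\begin{equation}\label{eq:hidden}
H(X'_\nu|X'_{\nu+1},\dots,X'_{\nu+d-1},\Omega)\ge\Lambda-\frac{tc}{g-d+1}.
\end{equation}

\emph{Step 3: Removing the dilation.}
Let $X=(X_0,\dots,X_{d-1})$ and $X'=(X'_\nu,\dots,X'_{\nu+d-1})$. A subscript $*$ will indicate that the first component is deleted. The vector $X+X'$ is a function of $(U_\tau+\beta_\tau^\nu V_\tau)_\tau$, and $X'$ is a function of $(V_\tau)_\tau$. By data processing, independence and \eqref{eq:absorb},
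\begin{align*}
H(X+X'|\Omega)-H(X|\Omega)&=I(X';X+X'|\Omega)\\
&\le\sum_\tau I(V_\tau;U_\tau+\beta_\tau^\nu V_\tau|\Omega)\\
&\le\eta,
\end{align*}
where $\eta=12gtc\log T/\ell$. Also $H(X_*|\Omega)\le H(X_*+X'_*|\Omega)$. Consequently,
\begin{align}
H(X_0|X_*,\Omega)&\ge H(X_0+X'_\nu\,|\,X_*+X'_*,\Omega)-\eta\nonumber\\
&\ge H(X'_\nu\,|\,X'_*,\Omega)-\eta\nonumber\\
&\ge\Lambda-t\gamma c.\label{eq:product}
\end{align}
The second inequality follows by conditioning further on $X$, and the third is \eqref{eq:hidden}.

\emph{Step 4: Return to the code.}
Fix a choice of the subsets, let $P=\bigcup_\tau P_\tau$, and let $\bar P$ be the set of the other helper positions. Define $\bar X_e=\sum_{\tau=1}^g\beta_\tau^eU(\cG_\tau\setminus P_\tau)$ and $\bar X_*=(\bar X_1,\dots,\bar X_{d-1})$. Under the code distribution, the helper data are uniform subject to $X_*+\bar X_*=0$, and $\sigma=-X_0-\bar X_0$.

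The set $\bar P$ contains at least $t$ positions of every helper group, and $\beta_1,\dots,\beta_g$ are distinct and nonzero. Hence the linear map $Y_{\bar P}\mapsto\bar X_*$ is onto $\V^{d-1}$. It follows that $Y_P$ is uniform, and that given $Y_{\bar P}$ it is uniform on the set $\{X_*=-\bar X_*\}$. Thus
\[
H(\sigma|A_{\mathrm h})\ge H(\sigma|A_P,Y_{\bar P})=H(X_0|X_*,A_P).
\]
The last expression involves only $Y_P$, so it has the same value under the distribution of Steps 1--3. Under that distribution, the answers in the sets $P'_\tau$ are independent of $Y_P$. Averaging over the subsets therefore turns the last expression into $H(X_0|X_*,\Omega)$. By \eqref{eq:product}, we get $H(\sigma|A_{\mathrm h})\ge\Lambda-t\gamma c$. Since $H(\sigma)\le\Lambda$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:conv}
Consider a $1$-private classical scheme for the code of Section~\ref{sec:code}. Let $a_{\mathrm c}$ and $a_{\mathrm h}$ be its total normalized downloads from the core servers and from the helper servers. Then
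\[
(1-P_e)M-\frac{h_2(P_e)}{L\log p}\le\frac{a_{\mathrm c}}m+\frac{t\gamma}r\,a_{\mathrm h}.
\]
\end{prop}

\begin{proof}
Merge the answers of the $\rho$ servers that store the same helper position. Fix $\theta$ and condition on $(Q,\Gamma)$, so that every answer is a function of the data at its position. Then
\begin{align*}
I(A_{\cG_0},A_{\mathrm h};Y^\theta_{\cG_0})
&\le I(A_{\cG_0};Y^\theta_{\cG_0})+I(A_{\mathrm h};Y_{\cG_0})\\
&=\sum_{i\in\cG_0}I(A_i;Y_i^\theta)+I(A_{\mathrm h};\sigma).
\end{align*}
Now average over $(Q,\Gamma)$. By Fano's inequality, the left side is at least $(1-P_e)ML\log p-h_2(P_e)$. By Lemma~\ref{lem:key}, the last term is at most $(t\gamma/r)a_{\mathrm h}L\log p$.

The distribution of $Q_i$ does not depend on $\theta$, and $Y_i^1,\dots,Y_i^m$ are independent. Hence
\[
\sum_{\theta=1}^mI(A_i;Y_i^\theta|Q_i,\Gamma)\le H(A_i|Q_i,\Gamma).
\]
Averaging over $\theta$ completes the proof.
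\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Choose
\[
M=\lceil3t/\epsilon\rceil,\quad d=\lceil3M/\epsilon\rceil,\quad g=2d,\quad\rho=\lceil4t/\epsilon\rceil.
\]
Then $M/d\le\epsilon/3$ and $\rho/(\rho-t)\le1+\epsilon/3$. By Proposition~\ref{prop:a1}, the rate $1-2\epsilon/3-o(1)$ is achievable with at most $\epsilon/3+o(1)$ entangled qubits per retrieved bit.

If $m\ge n$, then $1/m\le1/(gr)\le t\gamma/r$. Letting $P_e\to0$ in Proposition~\ref{prop:conv}, we see that the total classical download is at least $Mr/(t\gamma)$ in the limit. Therefore
\[
C_{m,1}(\cC)\le\frac{kt\gamma}{Mr}=\frac{(1+o(1))\,gt}{(g-d+1)M}\le\frac{2\epsilon}3+o(1).
\]
None of the $o(1)$ terms depends on $m$. Both claims hold for large $T$. \hfill$\square$

\begin{remark}\label{rem:size}
The large replication factor is used only to keep the answers classical. With $t=1$ and $\rho=2$, the helper positions can instead be retrieved at rate $1$ by the scheme of \cite{sh1}. This gives the same separation of capacities for codes of rate close to $1/2$.
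\end{remark}

\subsection{A converse for arbitrary linear codes}

The next lemma extends the argument of \cite[Theorem~IV.3]{source} from MDS codes to arbitrary linear codes.

\begin{lemm}\label{lem:cut}
Let $\cC$ be a linear code, let $B$ be a basis of $S\subseteq[n]$, and put $F=S\setminus B$. Every $1$-private scheme satisfies
\[
(1-P_e)|F|-\frac{h_2(P_e)}{L\log|\F|}\le\xi\Bigl(\sum_{i\in B}a_i+\frac1m\sum_{i\in F}a_i\Bigr),
\]
where $\xi=2$ for quantum schemes and $\xi=1$ for classical schemes.
\end{lemm}

\begin{proof}
Extend $B$ to a basis $B'$ of $[n]$, and let $O=(Y_i)_{i\notin B'\cup F}$. The $Y_i$ with $i\in F$ are uniform, mutually independent, and independent of $O$. The columns indexed by $F$ lie in the span of those indexed by $B$. Hence $O$ determines the data of every server outside $S$.

Consider a quantum scheme and fix $\theta$. By Fano's inequality and the dimension bound,
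\begin{multline*}
(1-P_e)|F|L\log|\F|-h_2(P_e)\\
\le2\log\dim\cA_B+I(\cA_{[n]\setminus B};Y_F^\theta|O,Q).
\end{multline*}
By the chain rule and independence, the last term is at most
\[
\sum_{i\in F}I(\cA_{[n]\setminus B};Y_i^\theta|Y_{F\setminus\{i\}},O,Q).
\]
In the $i$-th summand, the conditions fix the channels of all servers outside $B\cup\{i\}$. By data processing, this summand is at most $I(\cA_i\cH_{[n]\setminus\{i\}};Y_i^\theta|Q_i)$.

The distribution of $Q_i$ does not depend on $\theta$. So the sum of the last quantity over $\theta$ is at most
\[
I(\cA_i\cH_{[n]\setminus\{i\}};Y_i|Q_i)\le2\log\dim\cA_i.
\]
Here we used that $\cH_{[n]\setminus\{i\}}$ is independent of $Y_i$ given $Q_i$. Averaging over $\theta$ proves the quantum case.

For a classical scheme, condition on $\Gamma$ throughout and omit the systems $\cH_j$. The same steps apply with $H(A_i|Q_i,\Gamma)$ in place of $2\log\dim\cA_i$.
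\end{proof}

\begin{lemm}\label{lem:greedy}
Suppose that all $h_i$ are nonzero. Let $b_i\ge0$ satisfy $|S|\le\sum_{i\in B}b_i$ for every $S\subseteq[n]$ and every basis $B$ of $S$. Then every nonempty $S$ satisfies
\[
\sum_{i\in S}b_i\ge\frac{|S|^2}{\rk S}.
\]
\end{lemm}

\begin{proof}
Choose a basis of $S$ greedily, in order of increasing weight $b_i$. Let its weights be $w_1\le\dots\le w_{\rk S}$, and put $W_f=w_1+\dots+w_f$ and $W_0=0$. Let $S_f$ consist of the elements of $S$ spanned by the first $f$ basis elements. By hypothesis $|S_f|\le W_f$, and by the greedy choice every element outside $S_{f-1}$ has weight at least $w_f$.

List the elements of $S_1$ first, then those of $S_2\setminus S_1$, and so on. The $u$-th element has weight at least $w_f$ whenever $u>W_{f-1}$. Let $\lambda_f$ be the length of the interval $(W_{f-1},W_f]\cap(0,|S|]$. Then $\lambda_f\le w_f$ and $\sum_f\lambda_f=|S|$. Consequently,
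\[
\sum_{i\in S}b_i\ge\sum_fw_f\lambda_f\ge\sum_f\lambda_f^2\ge\frac{|S|^2}{\rk S}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gain}}

\emph{Upper bound.}
Let $\cC$ be an $[n,k]$ code with $d=n-k$ and all $h_i\ne0$. We may assume $\CQ(\cC)>0$. Take quantum schemes with $m\to\infty$, $P_e\to0$ and rates tending to $\CQ(\cC)$. Their normalized downloads are bounded, so along a subsequence they converge to limits $a_i$. By Lemma~\ref{lem:cut}, the numbers $b_i=2a_i+1$ satisfy the hypothesis of Lemma~\ref{lem:greedy}.

Let $b=\sum_ib_i$. Taking $S=[n]$ gives $b\ge n^2/d$, and so $2\sum_ia_i=b-n\ge kb/n$. Hence $\CQ(\cC)\le2n/b$.

Next, let $S$ attain the maximum $\mu$ in Proposition~\ref{prop:cl}, and write $|S|=xn$. Note that $\mu\le xn$. Applying Lemma~\ref{lem:greedy} to $S$ and to its complement gives
\[
b\ge\mu xn+\frac{(1-x)^2n^2}d\ge\mu n\Bigl(x+\frac{(1-x)^2}{dx}\Bigr).
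\]
Together with Proposition~\ref{prop:cl}, this yields
\begin{align*}
\frac{\CQ(\cC)}{C(\cC)}&\le\frac nk\cdot\frac{2n\mu}b\le\frac nk\cdot\frac{2d}{(d+1)x+1/x-2}\\
&\le\frac nk\bigl(\sqrt{d+1}+1\bigr).
\end{align*}
The last step uses $(d+1)x+1/x\ge2\sqrt{d+1}$. Letting $n\to\infty$ proves the upper bound.

\emph{Lower bound.}
Use the code of Section~\ref{sec:code} with $t=\rho=1$. Let $M$ be the least even integer with $M\ge gr/(\sqrt d-1)$. Then $M\ge gr/(d-1)$ and $M/n\to x:=1/\sqrt d$ as $T\to\infty$.

Consider classical schemes with $m\to\infty$, $P_e\to0$ and bounded normalized downloads. All core columns are equal. Lemma~\ref{lem:cut} with $S=\cG_0$ and $B=\{i\}$ therefore gives $a_i\ge M-1$ in the limit, for each $i\in\cG_0$. Proposition~\ref{prop:conv} gives $a_{\mathrm h}\ge Mr/\gamma$ in the limit. Hence
\[
\frac k{C(\cC)}\ge(1-o(1))\,M\bigl(M+(g-d+1)r\bigr).
\]
Compare this with Proposition~\ref{prop:a2} and let $T\to\infty$, so that $n\to\infty$. We obtain
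\[
G(d)\ge\frac{2x\bigl(x+(1-x)(g-d+1)/g\bigr)}{x^2+(1-x)/d}.
\]
As $g\to\infty$, the right side tends to $2d/(2\sqrt d-1)$. This exceeds $\sqrt d+1/2$, because $(\sqrt d+1/2)(2\sqrt d-1)=2d-1/2$. \hfill$\square$

\section{Conclusion}\label{sec:concl}

We have shown that superdense coding does not describe the full benefit of entanglement in PIR. For linear storage codes, a small amount of entanglement can turn a capacity close to $0$ into a capacity close to $1$, with classical queries and classical answers. Without collusion, the largest gain for long codes with $d$ parity checks is $\sqrt d+O(1)$.

Three questions are left open. The first concerns MDS storage with $t\ge2$. Our construction uses a large set of positions whose parity-check columns have low rank, so it does not decide whether the gain can exceed two for an individual MDS code with colluding servers.

The second concerns the number of servers. In our codes, $n$ is exponential in a polynomial of $d$, and we do not know whether the gain can grow as a power of $n$. The exact value of $G(d)$ is also unknown.

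The third concerns the model. Our quantum scheme has vanishing error, and our classical converse is for one round of queries. It would be interesting to obtain the separation with zero error, or against adaptive classical schemes.

\end{document}
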